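\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bb}{\mathsf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cs}{c_{\mathrm{stat}}}
\DeclareMathOperator{\dv}{div}
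\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\argmin}{arg\,min}

\title[Long-time behavior of conditional control]{Long-time behavior of conditional control:\\ periodic strategies and quasi-stationary turnpikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Lions' conditional control problem, the cost of a diffusion is computed from its law given that it has not left a domain. Achdou, Lauri\`ere and Lions proposed that, over long horizons, optimal solutions stay near a quasi-stationary state. They left open the proof of this ansatz, and the question of whether time-periodic behavior can occur instead. We show that it can, already for the cost $\frac12|a|^2+f(x)$, in every smooth bounded domain and for every value of the survival penalty. After a change of $f$ in an arbitrarily small ball, and for all large control bounds, a periodic feedback is strictly cheaper than all stationary ones, the optimality system has nonconstant periodic solutions, and every optimal flow oscillates throughout the horizon. For general costs the value is $cT+O(1)$, where $c$ is the infimum of the average cost over periodic feedbacks. We prove the ansatz, with an exponential rate, when the survival penalty is large enough, and for the quadratic cost when the data are small.
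\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study long horizons in the conditional control problem of Lions \cite{Lions}. Here is the problem in brief. A particle follows
\begin{equation}\label{eq:sde}
dX_t=\alpha_t(X_t)\,dt+dW_t,\qquad |\alpha|\le M,
\end{equation}
and is killed at its exit time $\tau$ from a bounded domain $D\subset\R^d$. Let $m_t=\mathbb P[t<\tau]$, and let $\mu_t$ be the law of $X_t$ given $t<\tau$. For a survival penalty $\epsilon\ge0$, one minimizes
\begin{equation}\label{eq:cost}
J_T=\int_0^T\Big(\E\big[L(X_t,\alpha_t(X_t))\,\big|\,t<\tau\big]+\Phi(\mu_t)\Big)dt+\Psi(\mu_T)-\epsilon\log m_T .
\end{equation}
This is the formulation of Achdou, Lauri\`ere and Lions \cite{ALL}. It is also the motivating example for the conditional McKean--Vlasov theory of Carmona, Tangpi and Zhang \cite[Section 3.2]{CTZ}. Because of the conditioning, it lies outside the convex class for which \cite{CTZ} gives sufficient conditions of optimality.

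A time-independent feedback $\alpha$ has a quasi-stationary distribution $\mu^\alpha$ and a killing rate $\lambda^\alpha$. The natural candidate for the long-run cost is therefore
\begin{equation}\label{eq:stat}
\cs=\inf_{\alpha=\alpha(x)}\Big\{\int_DL(x,\alpha(x))\,\mu^\alpha(dx)+\Phi(\mu^\alpha)+\epsilon\lambda^\alpha\Big\}.
\end{equation}
On the basis of simulations, it is proposed in \cite[Section 2.2]{ALL} that, at least in some cases, optimal solutions satisfy
\begin{equation}\label{eq:ansatz}
\mu_t\to\bar\mu,\qquad m_tu_t\to\bar v,\qquad -\tfrac{d}{dt}\log m_t\to\bar\lambda,\qquad\alpha_t\to\bar\alpha
\end{equation}
as $T\to\infty$ with $t/T$ away from $0$ and $1$. Here $u$ is the adjoint state, and the limits solve the optimality system of \eqref{eq:stat}. The justification of \eqref{eq:ansatz} is stated there as a difficult open problem, the main obstacle being that time-periodic behavior could not be excluded.

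\subsection{Main contributions}
We show that this obstacle is real, identify the correct long-run cost, and prove \eqref{eq:ansatz} in two regimes.
\begin{itemize}
\item \emph{The ansatz fails in the model case} $L=\frac12|a|^2+f(x)$, $\Phi=0$. For every domain, including an interval, and every $\epsilon$, any smooth potential can be changed in an arbitrarily small ball so that a periodic feedback beats all stationary ones (Theorem \ref{thm:main}). The optimality system then has nonconstant periodic solutions (Corollary \ref{cor:periodic}).
\item \emph{Periodic feedbacks give the long-run cost.} The value is $cT+O(1)$, where $c$ is the infimum of their average costs. If $c<\cs$, every optimal flow moves by a fixed amount in every time window of a fixed length (Theorem \ref{thm:ergodic}).
\item \emph{The ansatz holds exponentially fast when $\epsilon$ is large}, for given costs and a given control bound. No convexity in the law and no smallness of the costs is needed. It also holds in the model case with small data (Theorem \ref{thm:turnpike}).
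\end{itemize}

\subsection{The role of the conditioning}\label{sec:idea}
The following heuristic explains why oscillating can pay. Suppose that particles leave a reservoir and then travel to the boundary in an almost deterministic time. A particle whose remaining lifetime is $y$ earns a reward at rate $\psi(y)$, where $\psi$ is a probability density on $(1,2)$.

In a quasi-stationary state the remaining lifetime is exponential, so the reward rate is
\[
\int_0^\infty\lambda e^{-\lambda y}\psi(y)\,dy\le\lambda e^{-\lambda}\le e^{-1}<0.37 .
\]
Now release the particles in pulses, two time units apart, each smaller than the previous one by the factor $e^{-2}$. The oldest living pulse carries the fraction $1-e^{-2}$ of the conditional law. When it dies, the conditioning promotes the next one to the same weight. The average reward rate is thus
\[
(1-e^{-2})\cdot\frac12\int_0^2\psi(y)\,dy>0.43 .
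\]
Control is needed only to hold the reservoir, whose conditional weight is exponentially small in the travel time.

Proposition \ref{prop:pulse} makes this comparison rigorous for any reference diffusion with a concentrated exit time. To reach the model case, we build such a diffusion from thin concentric barriers and turn its drift into a potential by the ground state transform. Under conditioning this transform leaves an extra term in the cost. Our barriers make that term nonnegative for every stationary feedback and negligible for the pulses.

\subsection{Related work}
Existence and optimality conditions for \eqref{eq:cost} and \eqref{eq:stat} are due to \cite{Lions,ALL}. A maximum principle in the weak formulation is proved in \cite{CTZ}, and soft killing is treated in \cite{CLL}. Carmona and Lacker \cite{CL} and Jettkant \cite{Jet} show that open-loop controls do no better than feedbacks, so we work with feedbacks throughout. We know of no earlier proof of \eqref{eq:ansatz} and no earlier counterexample.

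The closest results concern other models. For potential mean field games without killing, Masoero \cite{Mas} proved that an ergodic constant exists and can differ from the stationary value; see also \cite{CM}. Theorem \ref{thm:ergodic} follows that point of view. The examples there use a non-convex cost of the law, whereas ours have $\Phi=0$. For growth maximization of finite-dimensional positive linear systems, Calvez, Gabriel and Gaubert \cite{CGG} obtain an ergodic constant by projective contraction, and find optimal limit cycles numerically.

Our mixing lemma uses the Doeblin argument for conditioned processes, as in \cite{DV,CV}. Concentration of passage times is the mechanism behind cutoff for birth-and-death chains \cite{DLP}. Deriving a turnpike property from a dissipation inequality is classical, see \cite{TZ}, and turnpikes for mildly non-monotone mean field games appear in \cite{CP}.

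Section \ref{sec:results} states the results, and Section \ref{sec:examples} gives the criterion behind the counterexample with two explicit cases. The proofs occupy Sections \ref{sec:ergodic}--\ref{sec:turnpike}.

\section{Preliminaries and main results}\label{sec:results}
\subsection{Notation}
A domain is a bounded, connected, open set $D\subset\R^d$, $d\ge1$, with smooth boundary. We put $\varrho(x)=\operatorname{dist}(x,\partial D)$. Measures are identified with their densities when these exist. We write
\[
\la g,\mu\ra=\int_D g\,d\mu,\qquad \|\mu\|=\sup_{|g|\le1}\la g,\mu\ra,\qquad \cL^\alpha=\tfrac12\Delta+\alpha\cdot\nabla .
\]
The relation $g\asymp h$ means $C^{-1}h\le g\le Ch$ with $C=C(D,M)$. Constants $C$ may change from line to line. They never depend on the horizon, the control or the initial law.

\subsection{Problem formulation}
Fix $M\in(0,\infty)$ and $\epsilon\ge0$, and let $A=\{a\in\R^d:|a|\le M\}$. A control is a Borel map $\alpha:[0,\infty)\times D\to A$, and \eqref{eq:sde} is solved weakly up to $\tau$. A constant scalar volatility can be reduced to $1$ by a time change. The following assumption is always in force.

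\begin{assumption}\label{ass:basic}
The function $L$ is continuous on $\bar D\times A$ and convex in $a$. The functions $\Phi,\Psi:\mathcal P(D)\to\R$ are Lipschitz for $\|\cdot\|$.
\end{assumption}

Let $P^\alpha_{s,t}g(x)=\E[g(X_t)\mathbf 1_{\{t<\tau\}}\mid X_s=x]$. The \emph{flow} of $\alpha$ from $\nu\in\mathcal P(D)$ is
\[
p_t=\nu P^\alpha_{0,t},\qquad m_t=p_t(D),\qquad\mu_t=p_t/m_t .
\]
Its cost on $[s,t]$ is
\[
\cC_{s,t}=\int_s^t\big(\la L(\cdot,\alpha_r),\mu_r\ra+\Phi(\mu_r)\big)dr+\epsilon\log\frac{m_s}{m_t}.
\]
Thus $J_T=\cC_{0,T}+\Psi(\mu_T)$, and we put $V_T(\nu)=\inf_\alpha J_T$. For the existence of optimal controls, see \cite[Theorem 2.1]{ALL}.

Let $\bA_\ell$ be the set of $\ell$-periodic controls and $\bA_{\rm stat}$ the set of time-independent ones. Each $\alpha\in\bA_\ell$ has exactly one flow for which $\mu_t$ is $\ell$-periodic (Lemma \ref{lem:exist}). Its \emph{average cost} is $\bar J(\alpha)=\cC_{0,\ell}/\ell$, computed along this flow. For $\alpha\in\bA_{\rm stat}$ this flow is $\mu_t=\mu^\alpha$, $m_t=e^{-\lambda^\alpha t}$. We put
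\[
c_\ell=\min_{\bA_\ell}\bar J,\qquad \cs=\min_{\bA_{\rm stat}}\bar J .
\]

\subsection{The ergodic constant}
\begin{theorem}\label{thm:ergodic}
There are constants $c\in\R$ and $C$ with the following properties.
\begin{itemize}
\item[(i)] For all $T\ge1$ and $\nu\in\mathcal P(D)$, we have $|V_T(\nu)-cT+\epsilon\log\la\varrho,\nu\ra|\le C$.
\item[(ii)] For all $\ell\ge1$, we have $c\le c_\ell\le c+C/\ell$. In particular $c\le\cs$.
\item[(iii)] If $c<\cs$, there are $\delta,\ell_0>0$ such that, for all $T$ and $\nu$, the flow of every control with $J_T\le V_T(\nu)+1$ satisfies
\[
\sup_{t,t'\in[s,s+\ell_0]}\|\mu_t-\mu_{t'}\|\ge\delta\qquad\text{whenever }[s,s+\ell_0]\subset[1,T].
\]
\end{itemize}
\end{theorem}

By (iii) and Scheff\'e's lemma, the first limit in \eqref{eq:ansatz} can hold only if $c=\cs$, whether it is understood pointwise or in total variation.

\subsection{Failure of the ansatz}
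The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let $D$ be any domain, $B\subset D$ any open ball, $\epsilon\ge0$ and $f_0\in C^\infty(\bar D)$. There are $f\in C^\infty(\bar D)$, equal to $f_0$ outside $B$, and $M_0,\delta_0>0$ such that, for
\[
L(x,a)=\tfrac12|a|^2+f(x),\qquad\Phi=0,
\]
we have $c\le\cs-\delta_0$ for every $M\ge M_0$. Hence \eqref{eq:ansatz} fails for every initial law, every terminal cost and every choice of optimal controls.
\end{theorem}

The proof gives one bounded periodic feedback that beats all bounded stationary feedbacks by $\delta_0$, so the gap is not caused by the constraint. Since $c$ and $\cs$ are $1$-Lipschitz in $f$ for the supremum norm, the gap persists under small perturbations of $f$.

To write the optimality system we need derivatives.

\begin{assumption}\label{ass:smooth}
The derivative $D_aL$ is continuous on $\bar D\times A$, and $L-\frac\kappa2|a|^2$ is convex in $a$ for some $\kappa>0$. The functions $\Phi,\Psi$ have uniformly bounded linear derivatives $\Phi'(\mu),\Psi'(\mu):D\to\R$, normalized to have mean zero under $\mu$. Moreover $\|\Phi'(\mu)-\Phi'(\nu)\|_\infty\le K_\Phi\|\mu-\nu\|$ for some $K_\Phi\ge0$.
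\end{assumption}

Put $\Gamma_t=L(\cdot,\alpha_t)-\la L(\cdot,\alpha_t),\mu_t\ra+\Phi'(\mu_t)$. The system of \cite[Section 2]{ALL}, whose control $b$ is our $-\alpha$, reads
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tp=\frac12\Delta p-\dv(\alpha p),\qquad-\partial_tu-\cL^\alpha u=\Gamma/m,\qquad p=u=0\text{ on }\partial D,\\[2pt]
\alpha_t(x)=\argmin_{a\in A}\{L(x,a)+m_t\,a\cdot\nabla u_t(x)\},\qquad\la u_t,p_t\ra=-\epsilon .
\end{cases}
\end{equation}
On $[0,T]$, the \emph{adjoint state} of a flow is the solution $u$ of the backward equation with terminal value $(\Psi'(\mu_T)-\epsilon)/m_T$.

\begin{corollary}\label{cor:periodic}
Let Assumption \ref{ass:smooth} hold and let $c<\cs$, as in Theorem \ref{thm:main}. For every large $\ell$, the system \eqref{eq:system} has a solution on $[0,\infty)$ such that $(\mu_t,m_tu_t,\alpha_t)$ is $\ell$-periodic, $\mu_t$ is not constant, and $\bar J(\alpha)<\cs$.
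\end{corollary}

\subsection{Turnpike results}
\begin{theorem}\label{thm:turnpike}
Let Assumption \ref{ass:smooth} hold. There are $\epsilon_0=\epsilon_0(D,M,L,\Phi)<\infty$ and $\epsilon_1=\epsilon_1(D,M)>0$ such that the following is true. Suppose that either
\begin{itemize}
\item[(a)] $\epsilon\ge\epsilon_0$, or
\item[(b)] $L=\frac12|a|^2+f(x)$, $\Phi=0$ and $\osc f+\epsilon\le\epsilon_1$.
\end{itemize}
Then $c=\cs$, and \eqref{eq:stat} has an a.e.\ unique minimizer $\bar\alpha$. With $\bar\mu=\mu^{\bar\alpha}$ and $\bar\lambda=\lambda^{\bar\alpha}$, there is a function $\bar v$ such that $(e^{-\bar\lambda t}\bar\mu,e^{\bar\lambda t}\bar v,\bar\alpha)$ solves \eqref{eq:system}. There are $C,\omega>0$ such that, for all $T$ and $\nu$, every optimal control and all $t\in[1,T-1]$,
\begin{multline}\label{eq:turnpike}
\|\mu_t-\bar\mu\|+\|m_tu_t-\bar v\|_\infty+\sup_{0\le r\le1}\Big|\log\frac{m_t}{m_{t+r}}-\bar\lambda r\Big|\\
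+\|\alpha-\bar\alpha\|_{L^2((t,t+1)\times D)}\le Ce^{-\omega\min(t,T-t)} .
\end{multline}
\end{theorem}

\begin{remark}
By Theorem \ref{thm:main}, the threshold $\epsilon_0$ cannot depend on $D$ alone, and no fixed $\epsilon$ gives the ansatz for all data. We do not characterize all data with $c=\cs$. When $c<\cs$, we do not know whether some periodic control attains $c$.
\end{remark}

\section{Discussion and examples}\label{sec:examples}
\subsection{Concentrated exit times}
Fix $\psi\in C_c^\infty((1,2))$ with $\psi\ge0$ and $\int\psi=1$. For each $n$, suppose we are given:
\begin{itemize}
\item a domain $D$, whose dimension may depend on $n$, and a smooth vector field $b$ on $\bar D$;
\item a time unit $\theta>0$ and a number $k>0$;
\item a Lipschitz function $\chi\ge0$ with compact support in $D$ and $\int\chi^2=1$.
\end{itemize}
We omit the index $n$. The density $\chi^2$ is the reservoir of Section \ref{sec:idea}, and $k\theta$ is the travel time. In this section and in Section \ref{sec:counter}, $\E_x$ and $\operatorname{Var}_x$ refer to the diffusion with drift $b$, and $P^b_t=P^b_{0,t}$. Put $S(x)=\theta^{-1}\E_x\tau$. Let $\bar J^b$ be the average cost for
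\begin{equation}\label{eq:Lb}
L(x,a)=\tfrac12|a-b(x)|^2-\theta^{-1}\psi(S(x)),\qquad\Phi=0,\qquad\epsilon=0 .
\end{equation}
It is defined for every bounded periodic feedback.

\begin{proposition}\label{prop:pulse}
Suppose that, as $n\to\infty$, we have $k\to\infty$ and
\begin{equation}\label{eq:hyp}
\eta:=\theta^{-2}\sup_{x\in D}\operatorname{Var}_x\tau\to0,\qquad\sup_{\operatorname{supp}\chi}|S-k|\to0,\qquad\theta e^{-k}\int_D|\nabla\chi-b\chi|^2\to0 .
\end{equation}
Then the following hold for all large $n$.
\begin{itemize}
\item[(i)] Every bounded stationary feedback satisfies $\theta\bar J^b(\alpha)\ge-0.37$.
\item[(ii)] There is a bounded $2\theta$-periodic feedback $\alpha^*$ with $\theta\bar J^b(\alpha^*)\le-0.43$. Its periodic flow satisfies $m_{2\theta}=e^{-2}$ and, with an absolute constant $C$,
\begin{equation}\label{eq:extra}
\sup_{t\ge0}\la|g|,\mu_t\ra\le C\sup_{t\ge0}\la g^2,\chi^2P^b_t\ra^{1/2}\qquad\text{for all bounded }g.
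\end{equation}
\end{itemize}
\end{proposition}

The potentials in Theorem \ref{thm:main} oscillate strongly. The next two examples show that much simpler data also give $c<\cs$, for $n$ large and then $M$ large.

\subsection{Brownian motion in a ball}
Let $D$ be the unit ball of $\R^n$ and $b=0$. Then $\E_x\tau=(1-|x|^2)/n$, and It\^o's formula gives $\operatorname{Var}_x\tau\le4n^{-3}$. Take $\theta=n^{-4/3}$, $k=n^{1/3}$ and $\chi$ proportional to $(1-n|x|)^+$. Since $\int|\nabla\chi|^2=n^2(n+1)(n+2)/2$, condition \eqref{eq:hyp} holds. So in high dimension the ansatz fails for a single spherical well:
\[
L(x,a)=\tfrac12|a|^2-n^{4/3}\psi\big(n^{1/3}(1-|x|^2)\big).
\]

\subsection{An outward drift on an interval}
Let $D=(-n,n)$ and $b(x)=\tanh x$. Since $\cL^b(x\tanh x)=1$, we have $\E_x\tau=n\tanh n-x\tanh x$ and $\operatorname{Var}_x\tau\le4n$. Condition \eqref{eq:hyp} holds with $\theta=n^{2/3}$, $k=n^{1/3}$ and any fixed $\chi$.

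\section{Proof of the ergodic theorem}\label{sec:ergodic}
\subsection{Preliminary estimates for the conditioned flow}
We use the Dirichlet heat kernel and gradient estimates of Cho, Kim and Park \cite{CKP}, in the special case of a bounded measurable drift. The kernel $P^\alpha_{s,t}$ has a density $p^\alpha(s,x;t,y)$, and
\begin{gather}
p^\alpha(s,x;s+1,y)\asymp\varrho(x)\varrho(y),\label{eq:kernel}\\
p^\alpha(s,x;t,y)\le C(t-s)^{-d/2},\qquad\|\nabla P^\alpha_{s,t}g\|_\infty\le C(t-s)^{-1/2}\|g\|_\infty\qquad(0<t-s\le1),\label{eq:grad}
\end{gather}
with $C=C(D,M)$. By H\"older's inequality, the first bound in \eqref{eq:grad} gives
\begin{equation}\label{eq:krylov}
\Big\|\int_s^{s+1}P^\alpha_{s,t}|g_t|\,dt\Big\|_\infty\le C\|g\|_{L^{d+2}((s,s+1)\times D)}.
\end{equation}

We also use standard $L^q$ theory for linear elliptic and parabolic equations, and It\^o's formula for Sobolev functions. If $\nu$ has a bounded density, then $p$ is the unique solution in $L^2_{\rm loc}([0,\infty);H^1_0)$ of the forward equation in \eqref{eq:system} with $p_0=\nu$. In that case, for $h\in H^2\cap H_0^1$,
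\begin{equation}\label{eq:weak}
d\la h,\mu_t\ra=\la\cL^{\alpha_t}h,\mu_t\ra\,dt-\la h,\mu_t\ra\,d\log m_t .
\end{equation}

By \eqref{eq:kernel} on $[t-1,t]$, there is $C_0=C_0(D,M)$ such that $C_0^{-1}\varrho\le\mu_t\le C_0\varrho$ for every flow and all $t\ge1$. We call a law \emph{regular} if it satisfies these two bounds. If $\mu_s$ is regular, then $m_{s+1}\asymp m_s$.

\begin{lemma}\label{lem:mix}
There are $C,\gamma>0$, depending only on $D$ and $M$, such that the following hold. Consider the flows of one control from $\nu$ and $\nu'$, and put $Q_{s,t}=(m_s/m_t)P^\alpha_{s,t}$.
\begin{itemize}
\item[(i)] For $t\ge1$, we have $m_t/m'_t\asymp\la\varrho,\nu\ra/\la\varrho,\nu'\ra$.
\item[(ii)] For $t\ge0$, we have $\|\mu_t-\mu'_t\|\le Ce^{-\gamma t}$. If $\nu$ and $\nu'$ are regular, then
\[
\|\mu_t-\mu'_t\|\le Ce^{-\gamma t}\|\nu-\nu'\|\quad(t\ge0),\qquad|\mu_t-\mu'_t|\le Ce^{-\gamma t}\|\nu-\nu'\|\,\varrho\quad(t\ge1).
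\]
\item[(iii)] If $\mu_s$ is regular, then $Q_{s,t}1\asymp\varrho$ for $t\ge s+1$, and for all $t\ge s$,
\[
\|Q_{s,t}g\|_\infty\le C\big(e^{-\gamma(t-s)}\|g\|_\infty+|\la g,\mu_t\ra|\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
For $t\ge s+1$, \eqref{eq:kernel} gives $P^\alpha_{s,t}1\asymp\varrho\,\la P^\alpha_{s+1,t}1,\varrho\ra$. This proves (i) and the first claim in (iii). Together with $m_{s+1}\asymp m_s$, it shows that $Q_{s,t}1\le C$ for all $t\ge s$ when $\mu_s$ is regular.

Given $t<\tau$, the sequence $X_0,X_1,\dots,X_{\lfloor t\rfloor},X_t$ is a Markov chain whose kernels do not depend on $\nu$. For $j+1\le t$, the kernel at step $j$ is proportional to $p^\alpha(j,x;j+1,y)P^\alpha_{j+1,t}1(y)\,dy$. By \eqref{eq:kernel}, it dominates a fixed positive multiple of a probability measure independent of $x$. Doeblin's argument bounds $\|\mu_t-\mu_t'\|$ by $Ce^{-\gamma t}$ times the distance between the two initial laws of the chain. These laws are the normalizations of $(Q_{0,t}1)\nu$ and $(Q_{0,t}1)\nu'$. Their distance is at most $2$, and at most $C\|\nu-\nu'\|$ if $\nu$ is regular. The pointwise bound follows from the total variation bound at time $t-1$ and \eqref{eq:kernel}.

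Finally, $Q_{s,t}g(x)=Q_{s,t}1(x)\,\E[g(X_t)\mid X_s=x,\,t<\tau]$. By (ii), this conditional expectation is within $Ce^{-\gamma(t-s)}\|g\|_\infty$ of $\la g,\mu_t\ra$.
\end{proof}

\begin{lemma}\label{lem:exist}
Each $\alpha\in\bA_\ell$ has a unique $\ell$-periodic flow $(\mu_t)$. It consists of regular laws, and it is constant if $\alpha\in\bA_{\rm stat}$. The minima defining $c_\ell$ and $\cs$ are attained.
\end{lemma}
\begin{proof}
The map $\nu\mapsto\mu_\ell$ is continuous. The images of its iterates are nested, and their diameters tend to zero by Lemma \ref{lem:mix}(ii). So it has a unique fixed point. The resulting flow is regular for $t\ge1$, hence for all $t$. For stationary $\alpha$ the maps for different $\ell$ commute, so their fixed points agree.

Take a minimizing sequence in $\bA_\ell$ or $\bA_{\rm stat}$ that converges weakly-$*$ to $\alpha$. The densities $p^n$ of the periodic flows are uniformly bounded, and their masses are bounded below on $[0,\ell]$. By the energy estimate they are bounded in $L^2(0,\ell;H_0^1)\cap H^1(0,\ell;H^{-1})$. Along a subsequence they converge in $L^2((0,\ell)\times D)$, and weakly in $L^2(D)$ at each time. The limit solves the forward equation for $\alpha$, and $p_\ell$ is proportional to $p_0$. It is therefore the periodic flow of $\alpha$. Convexity of $L$ in $a$ gives $\bar J(\alpha)\le\liminf\bar J(\alpha^n)$.
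\end{proof}

The next lemma says that a nearly constant flow cannot do much better than $\cs$.

\begin{lemma}\label{lem:average}
For every $\eta>0$ there are $\delta>0$ and $\ell_0\ge1$ with the following property. If $s\ge1$, $\ell\ge\ell_0$, and a flow satisfies $\|\mu_t-\mu_{t'}\|\le\delta$ for all $t,t'\in[s,s+\ell]$, then $\cC_{s,s+\ell}\ge(\cs-\eta)\ell$.
\end{lemma}
\begin{proof}
Let $\ell\ge1$ and $\iota=\delta+1/\ell$. Define
\[
\hat\mu=\frac1\ell\int_s^{s+\ell}\mu_t\,dt,\qquad\hat\alpha=\frac1{\ell\hat\mu}\int_s^{s+\ell}\alpha_t\mu_t\,dt\in\bA_{\rm stat},\qquad\hat\lambda=\frac1\ell\log\frac{m_s}{m_{s+\ell}}\in[0,C].
\]
Averaging \eqref{eq:weak} gives $\la(\cL^{\hat\alpha}+\hat\lambda)h,\hat\mu\ra=\la h,\xi\ra$ for all $h\in H^2\cap H^1_0$, where
\[
\xi=\frac{\mu_{s+\ell}-\mu_s}{\ell}+\frac1\ell\int_s^{s+\ell}(\mu_t-\hat\mu)\,d\log m_t,\qquad\|\xi\|\le C\iota .
\]
Take $h=e^{\hat\lambda r}P^{\hat\alpha}_{0,r}g$ with $g\in C_c^\infty(D)$, and integrate in $r$. We obtain
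\begin{equation}\label{eq:almost}
\|e^{\hat\lambda r}\hat\mu P^{\hat\alpha}_{0,r}-\hat\mu\|\le Ce^{Cr}\iota\qquad(r\ge0).
\end{equation}
Normalizing and using Lemma \ref{lem:mix}(ii), we get $\|\hat\mu-\mu^{\hat\alpha}\|\le Ce^{Cr}\iota+Ce^{-\gamma r}$ for every $r$. Hence $\|\hat\mu-\mu^{\hat\alpha}\|=o(1)$ as $\iota\to0$, uniformly over flows. Taking total masses in \eqref{eq:almost} with $r=1$ then gives $\hat\lambda=\lambda^{\hat\alpha}+o(1)$. By Jensen's inequality and the Lipschitz property of $\Phi$,
\[
\cs\le\bar J(\hat\alpha)\le\cC_{s,s+\ell}/\ell+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ergodic}}
Fix a control and $T\ge1$. By Lemma \ref{lem:mix}(i) and (ii),
\begin{equation}\label{eq:forget}
\cC_{0,T}+\epsilon\log\la\varrho,\nu\ra\quad\text{changes by at most $C$ when $\nu$ is changed.}
\end{equation}
Let $a_T$ be the infimum of $\cC_{0,T}$ for one fixed regular initial law. It is bounded for $T\in[1,2]$. Costs are additive in time, controls can be concatenated, and $\mu_T$ is regular. So \eqref{eq:forget} gives $|a_{T+T'}-a_T-a_{T'}|\le C$ for $T,T'\ge1$. Fekete's lemma, applied to $a_T+C$ and to $-a_T+C$, yields $c$ with $|a_T-cT|\le C$. Since $\Psi$ is bounded, (i) follows.

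Using also $m_t\le m_s$ when $t-s<1$, we obtain for every flow
\begin{equation}\label{eq:lower}
\cC_{s,t}\ge c(t-s)-C\qquad\text{if $s\le t$ and $\mu_s$ is regular.}
\end{equation}
Applied over many periods, this gives $c\le c_\ell$. Conversely, take a control whose cost is within $1$ of $a_\ell$, and extend it periodically from $[0,\ell)$. By \eqref{eq:forget}, it satisfies $\ell\bar J\le c\ell+C$. This proves (ii).

Let $J_T\le V_T(\nu)+1$ and $1\le s\le t\le T$. Bound $\cC_{0,T}$ from above and $\cC_{0,s}$ from below by (i), and bound $\cC_{t,T}$ from below by \eqref{eq:lower}. The terms involving $\nu$ cancel, and $\cC_{s,t}\le c(t-s)+C$. Now (iii) follows from Lemma \ref{lem:average} with $\eta=(\cs-c)/2$, after enlarging $\ell_0$ so that $\eta\ell_0>C$. \qed

\section{Construction of the counterexample}\label{sec:counter}
In this section $\cL=\cL^b$, and $Gg(x)=\E_x\int_0^\tau g(X_t)\,dt$ is the Green operator. Thus $\cL Gg=-g$ in $D$ and $Gg=0$ on $\partial D$.

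\subsection{Proof of Proposition \ref{prop:pulse}}
In this subsection, constants $C$ depend at most on $\psi$. Since $\cL S=-1/\theta$, the process
\[
\cM_t=S(X_{t\wedge\tau})+\theta^{-1}(t\wedge\tau)-S(X_0)
\]
is a martingale with quadratic variation $[\cM]_t=\int_0^{t\wedge\tau}|\nabla S(X_r)|^2dr$. Therefore
\begin{equation}\label{eq:var}
G(|\nabla S|^2)(x)=\E_x\cM_\infty^2=\theta^{-2}\operatorname{Var}_x\tau\le\eta .
\end{equation}

\subsubsection{The lower bound for stationary feedbacks}
Let $\alpha$ be bounded and stationary. Put $\mu=\mu^\alpha$ and $\lambda=\theta\lambda^\alpha>0$. Let $w\in C^2(\bar D)$ be positive with $w=1$ on $\partial D$. By \eqref{eq:weak}, $\la(\cL^\alpha+\lambda^\alpha)\log w,\mu\ra=0$. We combine this with
\[
\tfrac12|\alpha-b|^2\ge(\alpha-b)\cdot\nabla\log w-\tfrac12|\nabla\log w|^2
\]
and obtain
\begin{equation}\label{eq:dual}
\frac\theta2\la|\alpha-b|^2,\mu\ra\ge\Big\la-\frac{\theta\cL w}w-\lambda\log w,\ \mu\Big\ra .
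\end{equation}

To choose $w$, define for $y\ge0$
\[
h(y)=\int_0^\infty e^{-\lambda r}\big(\psi(r)-\psi(y+r)\big)dr .
\]
Then $h(0)=0$ and $|h|+|h'|+|h''|\le C/(1+\lambda)$. Integration by parts gives
\begin{equation}\label{eq:abel}
h'-\lambda h=\psi-\int_0^\infty\lambda e^{-\lambda r}\psi(r)\,dr\ge\psi-e^{-1}.
\end{equation}
Put $H=e^h$ and $w=1+\theta^{-1}G(H'(S))$, so that $-\theta\cL w=H'(S)$. The function $w-H(S)$ vanishes on $\partial D$, and $\cL(w-H(S))=-\frac12H''(S)|\nabla S|^2$. By \eqref{eq:var},
\[
|w-H(S)|\le\frac{C\eta}{1+\lambda}.
\]
Since $C^{-1}\le H\le C$, the function $w$ is positive when $\eta$ is small. Moreover, uniformly in $\lambda>0$,
\[
-\frac{\theta\cL w}w-\lambda\log w\ge h'(S)-\lambda h(S)-C\eta .
\]
With \eqref{eq:dual} and \eqref{eq:abel}, this yields $\theta\bar J^b(\alpha)\ge-e^{-1}-C\eta$. As $e^{-1}<0.37$, part (i) follows.

\subsubsection{The periodic feedback}
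Let $\pi_r=\chi^2P^b_{\theta r}$ for $r\ge0$, and let $\pi_r=\chi^2$ for $r<0$. This describes one pulse, which waits in the reservoir until time $0$.

We first bound its tail. Khasminskii's lemma says that $g\ge0$ and $Gg\le a<1$ imply $\E_x\exp\int_0^\tau g(X_t)dt\le(1-a)^{-1}$. By the Cauchy--Schwarz inequality and \eqref{eq:var},
\[
\E_xe^{4\cM_\infty}\le\big(\E_xe^{8\cM_\infty-32[\cM]_\infty}\big)^{1/2}\big(\E_xe^{32[\cM]_\infty}\big)^{1/2}\le(1-32\eta)^{-1/2}.
\]
Let $X_0$ have law $\chi^2$. Then $\tau/\theta=S(X_0)+\cM_\infty$, and $S(X_0)-k\to0$ uniformly. So for large $n$,
\begin{equation}\label{eq:tail}
\pi_{k+z}(D)\le2e^{-4z}\qquad(z\ge0).
\end{equation}
By Doob's inequality, $\sup_t|\cM_t|\to0$ in probability. Hence $\tau/\theta-k\to0$ in probability. Also $S(X_{\theta(k-y)\wedge\tau})\to y$ in probability for each $y>0$. Thus, for fixed $y>0$,
\begin{equation}\label{eq:lln}
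\pi_{k-y}(D)\to1,\qquad\pi_{k+y}(D)\to0,\qquad\la\psi(S),\pi_{k-y}\ra\to\psi(y).
\end{equation}

We now superpose the pulses. For $t=\theta r$, define
\[
p^*_t=\sum_{j\in\mathbb Z}e^{2j}\pi_{r+2j},\qquad \zeta_t=\sum_{j:\,r+2j<0}e^{2j}\le2e^{-r},\qquad\alpha^*_t=b+\frac{\zeta_t\,\chi(\nabla\chi-b\chi)}{p^*_t}.
\]
Here $\zeta_t$ is the mass still in the reservoir. Fix a large $n$. By \eqref{eq:tail} and \eqref{eq:kernel}, $\|\pi_r\|_\infty=O(e^{-4r})$ as $r\to\infty$. By the energy estimate, the series therefore converges in $L^2(H^1_0)\cap H^1(H^{-1})$ on bounded time intervals.

A released pulse solves the forward equation with drift $b$. A waiting pulse satisfies
\[
0=\tfrac12\Delta\chi^2-\dv(b\chi^2)-\dv\big(\chi(\nabla\chi-b\chi)\big).
\]
Summing these equations gives $\partial_tp^*=\frac12\Delta p^*-\dv(\alpha^*p^*)$. Both $p^*$ and $\zeta$ are multiplied by $e^{-2}$ when $t$ increases by $2\theta$, so $\alpha^*$ is $2\theta$-periodic. It is bounded, because \eqref{eq:kernel}, applied to one old pulse, bounds $p^*$ from below on $[0,2\theta]\times\operatorname{supp}\chi$. By uniqueness for the forward equation, $\mu_t=p^*_t/p^*_t(D)$ is the periodic flow of $\alpha^*$, and $m_{2\theta}=e^{-2}$.

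We compute the cost over the period $t=\theta(k-y)$, $0<y<2$. The term $j=-1$ gives, for large $n$,
\[
p^*_t(D)\ge e^{-2}\pi_{k-2}(D)\ge e^{-2}/2 .
\]
Since $p^*_t\ge\zeta_t\chi^2$, we have uniformly in $y$
\[
\theta\la|\alpha^*_t-b|^2,\mu_t\ra\le\frac{\theta\zeta_t}{p^*_t(D)}\int_D|\nabla\chi-b\chi|^2\le C\theta e^{-k}\int_D|\nabla\chi-b\chi|^2\to0 .
\]
For fixed $y$, \eqref{eq:tail} and \eqref{eq:lln} give $p^*_t(D)\to\sum_{j\le0}e^{2j}=(1-e^{-2})^{-1}$. Keeping only the term $j=0$ in the reward, we get $\liminf_n\la\psi(S),\mu_t\ra\ge(1-e^{-2})\psi(y)$. By Fatou's lemma,
\[
\limsup_n\theta\bar J^b(\alpha^*)\le-\frac{1-e^{-2}}2<-0.43 .
\]
Finally, $\la|g|,\pi_r\ra\le\la g^2,\pi_r\ra^{1/2}\pi_r(D)^{1/2}$, and $\sum_je^{2j}\pi_{k-y+2j}(D)^{1/2}\le C$ by \eqref{eq:tail}. This proves \eqref{eq:extra}. \qed

\subsection{A concentrated exit time inside a small ball}
Let $D,B,\epsilon,f_0$ be as in Theorem \ref{thm:main}, and write $B_r=\{|x|<r\}$. After a translation, we may choose $R>0$ with $\bar B_{4R}\subset B$. Put $c_0=\min f_0$, and let $w_0$ solve
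\[
\tfrac12\Delta w_0=(f_0-c_0)w_0\ \text{ in }D,\qquad w_0=e^{-\epsilon}\ \text{ on }\partial D .
\]
By the maximum principle, $0<w_0\le1$. Multiplying $\log w_0$ by a cutoff function, we get a smooth $\varphi_0\le0$ that vanishes on $B_{3R}$ and equals $\log w_0$ outside $B_{4R}$.

\begin{lemma}\label{lem:barriers}
For each $n\ge2$ there are $\theta,k,\chi$ and a function $\varphi\in C^\infty(\bar D)$ such that, with $b=\nabla\varphi$:
\begin{itemize}
\item[(i)] $\varphi\le0$ in $D$, while $\varphi=\varphi_0$ and $S<1$ outside $B_R$;
\item[(ii)] $k\to\infty$ and \eqref{eq:hyp} holds as $n\to\infty$;
\item[(iii)] $\sup_{t\ge0}\la\varphi^2,\chi^2P^b_t\ra\le1/n$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $n$, and let $N$ be a large parameter. Terms $O(\cdot)$ are uniform in $N$ and $x$, but may depend on $n$. Put
\[
r_i=2^{i-n-1}R,\qquad I_i=[r_i,r_i+1/N]\qquad(1\le i\le n).
\]
For large $N$ these intervals are disjoint and lie in $(0,R)$. Choose a smooth $\sigma:[0,\infty)\to(0,1]$, equal to $1$ outside $\bigcup I_i$, such that
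\begin{equation}\label{eq:resistance}
\int_{I_i}\frac{2\,dr}{\sigma(r)r^{d-1}}=\frac{Nd}{r_i^d}\qquad(1\le i\le n).
\end{equation}
To do so, let $-\log\sigma$ be a multiple of a bump function on each $I_i$. As the multiple grows, the left side increases continuously from $O(1/N)$ to infinity. We set
\[
\varphi(x)=\varphi_0(x)+\tfrac12\log\sigma(|x|),\qquad\theta=n^{2/3}N,\qquad k=n^{1/3}.
\]

\emph{Step 1: little time is spent in $E:=D\setminus B_R$.} Let $\beta_0=2+2\|\nabla\varphi_0\|_\infty$ and
\[
\Theta(x)=\int_R^{|x|\vee R}\big(e^{\beta_0(r-R)}-1\big)dr .
\]
This $C^{1,1}$ function vanishes on $B_R$. On $E$ we have $b=\nabla\varphi_0$, so
\[
\cL\Theta\ge\big(\tfrac12\beta_0-\|\nabla\varphi_0\|_\infty\big)e^{\beta_0(|x|-R)}\ge1 .
\]
It\^o's formula and the Markov property give
\begin{equation}\label{eq:outside}
G\mathbf 1_E\le\sup_D\Theta=O(1),\qquad\E_x\Big(\int_0^\tau\mathbf 1_E(X_t)\,dt\Big)^2\le2\|G\mathbf 1_E\|_\infty^2=O(1).
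\end{equation}

\emph{Step 2: the mean exit time.} On $B_{3R}$, the operator $\cL$ acts on radial functions as $\cL g=(2\sigma r^{d-1})^{-1}(\sigma r^{d-1}g')'$. So for smooth radial $g$, the function
\[
\cT g(r)=\int_r^{3R}\frac2{\sigma(y)y^{d-1}}\int_0^yg(z)\sigma(z)z^{d-1}\,dz\,dy
\]
solves $\cL\cT g=-g$ on $B_{3R}$. Put
\[
\fm(r)=\int_0^r\sigma(z)z^{d-1}dz=\frac{r^d}d+O(1/N),\qquad\Lambda(dr)=-(\cT1)'(r)\,dr=\frac{2\fm(r)}{\sigma(r)r^{d-1}}\,dr .
\]
By \eqref{eq:resistance} and the bound $\fm(r)\le r^d/d$,
\begin{equation}\label{eq:Lambda}
\Lambda(I_i)=N+O(1),\qquad\Lambda\Big((0,3R)\setminus\bigcup I_i\Big)=O(1).
\end{equation}
Fix a smooth radial $\xi$ with values in $[0,1]$, equal to $1$ on $B_R$ and supported in $B_{2R}$. Let $F=\xi\,\cT1$. On $[R,3R]$, the $C^2$ norm of $\cT1$ is $O(1)$. Hence $\cL F=-1+O(1)\mathbf 1_E$ in $D$, and It\^o's formula gives
\[
\tau=F(X_0)+\int_0^\tau\nabla F(X_t)\cdot dW_t+\int_0^\tau O(1)\mathbf 1_E(X_t)\,dt .
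\]
Put $q=|\nabla F|^2$. By \eqref{eq:outside},
\begin{equation}\label{eq:moments}
\E_x\tau=F(x)+O(1),\qquad\operatorname{Var}_x\tau\le2Gq(x)+O(1).
\end{equation}
In particular, $G1=O(N)$ on $D$ and $G1=O(1)$ on $E$. For large $N$, this proves (i). By \eqref{eq:Lambda}, it also gives
\begin{equation}\label{eq:center}
(n-\tfrac32)N\le\E_x\tau\le(n+1)N\qquad\text{for }|x|\le r_1+1/N .
\end{equation}

\emph{Step 3: the variance.} We have $q=O(1)$ on $E$. For $y\le R$,
\[
\int_0^yq\,\sigma z^{d-1}dz=2\int_0^y\fm\,d\Lambda=O(N).
\]
So the $C^2$ norm of $\cT q$ on $[R,3R]$ is $O(N)$, and $\cL(\xi\,\cT q)=-q+O(N)\mathbf 1_E$. By \eqref{eq:outside},
\[
Gq\le\cT q(0)+O(N)=2\iint_{0<z<y<R}\frac{\fm(z)}{\fm(y)}\,\Lambda(dz)\Lambda(dy)+O(N).
\]
The integrand is at most $1$. For $z\in I_i$ and $y\in I_j$ with $i\le j$, it is at most $2^{i-j}+O(1/N)$. Since $\sum_{i\le j\le n}2^{i-j}\le2n$, \eqref{eq:Lambda} gives $Gq\le4nN^2+O(N)$. By \eqref{eq:moments}, for large $N$,
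\[
\sup_x\operatorname{Var}_x\tau\le9nN^2,\qquad\text{that is,}\qquad\eta\le9n^{-1/3}.
\]

\emph{Step 4: the reservoir.} Let $\chi_0$ be the continuous radial function that equals $1$ on $[0,r_1]$, vanishes beyond $I_1$, and has derivative proportional to $(\sigma r^{d-1})^{-1}$ on $I_1$. Put $\chi=e^\varphi\chi_0/Z$, where $Z^2=\int e^{2\varphi}\chi_0^2\ge|B_{r_1}|$. By \eqref{eq:resistance},
\[
\int_D|\nabla\chi-b\chi|^2=\frac1{Z^2}\int_D\sigma|\nabla\chi_0|^2=\frac{2|B_{r_1}|}{NZ^2}\le\frac2N .
\]
The third quantity in \eqref{eq:hyp} is thus at most $2n^{2/3}e^{-n^{1/3}}$. The second is at most $2n^{-2/3}$ by \eqref{eq:center}. This proves (ii).

The semigroup $P^b_t$ is symmetric in $L^2(e^{2\varphi}dx)$, so $\chi^2P^b_t$ has density $Z^{-2}e^{2\varphi}P^b_t(\chi_0^2)$. By \eqref{eq:center}, $\chi_0^2\le(2/N)G1$. Since $P^b_tG1\le G1$, we get
\[
\sup_{t\ge0}\la\varphi^2,\chi^2P^b_t\ra\le\frac2{NZ^2}\int_D\varphi^2e^{2\varphi}\,G1\,dx .
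\]
Here $\varphi^2e^{2\varphi}\le1$, because $\varphi\le0$. Inside $B_R$, the function $\varphi$ vanishes off a set of volume $O(1/N)$, and $G1=O(N)$. On $E$ we have $G1=O(1)$. The right side is therefore $O(1/N)$, and (iii) holds for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take the objects of Lemma \ref{lem:barriers}, and define
\[
f=c_0+\tfrac12\Delta\varphi+\tfrac12|\nabla\varphi|^2-\theta^{-1}\psi(S).
\]
This function is smooth on $\bar D$. Outside $B_{4R}$ we have $\psi(S)=0$ and $\varphi=\log w_0$, so $f=f_0$ there. Completing the square gives
\[
\tfrac12|a|^2+f=c_0+\Big(\tfrac12|a-b|^2-\theta^{-1}\psi(S)\Big)+\cL^a\varphi .
\]
Let $\alpha$ be any bounded $\ell$-periodic feedback, with its periodic flow. The function $\varphi+\epsilon$ vanishes on $\partial D$, so \eqref{eq:weak} yields
\[
\int_0^\ell\la\cL^{\alpha_t}\varphi,\mu_t\ra\,dt=\int_0^\ell\la\varphi,\mu_t\ra\,d\log m_t+\epsilon\log m_\ell .
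\]
The last term cancels the survival penalty. Since $\varphi\le0$, we arrive at the identity
\begin{equation}\label{eq:gauge}
\bar J(\alpha)=c_0+\bar J^b(\alpha)+\frac1\ell\int_0^\ell\la|\varphi|,\mu_t\ra\,d(-\log m_t).
\end{equation}

The integral in \eqref{eq:gauge} is nonnegative, because $m_t$ is nonincreasing. By Proposition \ref{prop:pulse}(i), for large $n$ we thus have $\cs\ge c_0-0.37/\theta$, whatever $M$ is. For $\alpha^*$ we have $\ell=2\theta$ and $-\log m_\ell=2$. By \eqref{eq:extra} and Lemma \ref{lem:barriers}(iii),
\[
\bar J(\alpha^*)\le c_0+\theta^{-1}\big(-0.43+Cn^{-1/2}\big)
\]
with an absolute constant $C$. Fix a large $n$ with $Cn^{-1/2}\le0.01$. Put $M_0=\|\alpha^*\|_\infty$ and $\delta_0=0.05/\theta$. For $M\ge M_0$, Theorem \ref{thm:ergodic}(ii) gives $c\le\bar J(\alpha^*)\le\cs-\delta_0$. The last assertion of the theorem follows from Theorem \ref{thm:ergodic}(iii). \qed

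\section{Optimality conditions and the turnpike property}\label{sec:turnpike}
Assumption \ref{ass:smooth} holds throughout this section.

\subsection{Expansion of the cost around a periodic control}
In this subsection, constants depend only on $D$ and $M$. Let $\bar\alpha$ be periodic or stationary. Denote the quantities attached to its periodic flow by $\bar\mu,\bar m,\bar Q,\bar\Gamma,\bar\cC$. By Lemma \ref{lem:mix}(iii) and \eqref{eq:grad}, after decreasing $\gamma$,
\begin{equation}\label{eq:decay}
\|\bar Q_{s,t}g\|_\infty+(t-s)^{1/2}\|\nabla\bar Q_{s,t}g\|_\infty\le Ce^{-\gamma(t-s)}\|g\|_\infty\qquad\text{if }\la g,\bar\mu_t\ra=0 .
\end{equation}
This applies to $g=\bar Q_{t,t'}1-1$ and to $g=\bar\Gamma_t$. We may therefore define
\[
\phi_s=\lim_{t\to\infty}\bar Q_{s,t}1,\qquad h_s=\int_s^\infty\bar Q_{s,t}\bar\Gamma_t\,dt,\qquad\bar v=h-\epsilon\phi .
\]
These functions are periodic in time, and time-independent if $\bar\alpha$ is stationary. They vanish on $\partial D$ and satisfy
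\[
\phi\asymp\varrho,\quad|\nabla\phi|\le C,\quad|h|+|\nabla h|\le C\|\bar\Gamma\|_\infty,\quad\la\phi_t,\bar\mu_t\ra=1,\quad\la h_t,\bar\mu_t\ra=0 .
\]
They are strong solutions of
\begin{equation}\label{eq:backward}
(\partial_t+\cL^{\bar\alpha})(\phi/\bar m)=0,\qquad(\partial_t+\cL^{\bar\alpha})(h/\bar m)=-\bar\Gamma/\bar m .
\end{equation}
Put $\bar L_a=D_aL(\cdot,\bar\alpha)$ and
\[
N=\bar L_a+\nabla\bar v,\qquad K=\|\bar L_a\|_\infty+\|\bar\Gamma\|_\infty+K_\Phi,\qquad U_t(\mu)=\frac{\la h_t,\mu\ra}{\la\phi_t,\mu\ra}-\epsilon\log\la\phi_t,\mu\ra .
\]
The corrector $U$ will remove the killing rate from the expansion of the cost.

Now consider a flow of another control $\alpha=\bar\alpha+\beta$, at times when it is regular. We write
\[
\delta_t=\|\mu_t-\bar\mu_t\|,\qquad\bb_t=\int_D|\beta_t|\varrho\,dx,\qquad Y_t=\la\phi_t,\mu_t\ra\asymp1,\qquad\cB=L(\cdot,\alpha)-L(\cdot,\bar\alpha)-\bar L_a\cdot\beta .
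\]

\begin{lemma}\label{lem:expand}
For $s\le t$,
\begin{gather}
\delta_t\le Ce^{-\gamma(t-s)}\delta_s+C\int_s^t(t-r)^{-1/2}e^{-\gamma(t-r)}\,\bb_r\,dr,\label{eq:response}\\
\cC_{s,t}-\bar\cC_{s,t}+U_t(\mu_t)-U_s(\mu_s)=\int_s^tR_r\,dr .\label{eq:identity}
\end{gather}
Here $R=\la\cB+Y^{-1}N\cdot\beta,\mu\ra+R^0$, and
\begin{equation}\label{eq:remainder}
R^0=\Big(1-\frac1Y\Big)\la\bar L_a\cdot\beta+\bar\Gamma,\mu\ra-\frac{\la h,\mu\ra}{Y^2}\la\beta\cdot\nabla\phi,\mu\ra+\Phi(\mu)-\Phi(\bar\mu)-\la\Phi'(\bar\mu),\mu\ra .
\end{equation}
Moreover $|R^0|\le CK\delta(\delta+\bb)$.
\end{lemma}
\begin{proof}
It\^o's formula and \eqref{eq:backward} give
\begin{equation}\label{eq:Y}
\frac d{dt}\log\frac{Y_tm_t}{\bar m_t}=\frac{\la\beta\cdot\nabla\phi,\mu\ra}Y .
\end{equation}
Similarly, let $g$ vanish on $\partial D$ and solve $(\partial_t+\cL^{\bar\alpha})(g/\bar m)=-F/\bar m$ with $F$ bounded. Since $\la g,\mu\ra/Y=\la g/\bar m,p\ra/\la\phi/\bar m,p\ra$,
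\begin{equation}\label{eq:ratio}
\frac d{dt}\frac{\la g,\mu\ra}Y=\frac{\la\beta\cdot\nabla g-F,\mu\ra}Y-\frac{\la g,\mu\ra}{Y^2}\la\beta\cdot\nabla\phi,\mu\ra .
\end{equation}

Take $g_r=\bar Q_{r,t}(g^0-\la g^0,\bar\mu_t\ra)$ with $g^0$ continuous and $|g^0|\le1$. Then $F=0$ and $\la g_s,\bar\mu_s\ra=0$. Integrating \eqref{eq:ratio} over $(s,t)$ and using \eqref{eq:decay} proves \eqref{eq:response}.

The difference of the running costs of $\alpha$ and $\bar\alpha$ equals
\[
\la\cB+\bar L_a\cdot\beta+\bar\Gamma,\mu\ra+\Phi(\mu)-\Phi(\bar\mu)-\la\Phi'(\bar\mu),\mu\ra .
\]
Add \eqref{eq:ratio} with $(g,F)=(h,\bar\Gamma)$, and subtract $\epsilon$ times \eqref{eq:Y}. This gives \eqref{eq:identity}. The bound on $R^0$ follows from Assumption \ref{ass:smooth}, because $\phi-1$, $h$, $\bar\Gamma$ and $\Phi'(\bar\mu)$ have mean zero under $\bar\mu$.
\end{proof}

\begin{lemma}\label{lem:foc}
If $\bar\alpha$ minimizes $\bar J$ over $\bA_\ell$ or over $\bA_{\rm stat}$, then a.e.\ we have $N\cdot(a-\bar\alpha)\ge0$ for all $a\in A$. Consequently $(\bar m\bar\mu,\bar v/\bar m,\bar\alpha)$ solves \eqref{eq:system}.
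\end{lemma}
\begin{proof}
Let $\alpha'$ be in the same class, and take $\ell=1$ in the stationary case. For $0<z<1$, consider the periodic flow of $\alpha=\bar\alpha+z(\alpha'-\bar\alpha)$. Letting $t-s\to\infty$ in \eqref{eq:response} gives $\sup_t\delta_t=O(z)$. By \eqref{eq:identity} over one period,
\[
0\le\ell\big(\bar J(\alpha)-\bar J(\bar\alpha)\big)=z\int_0^\ell\la N_t\cdot(\alpha'_t-\bar\alpha_t),\bar\mu_t\ra\,dt+o(z).
\]
Since $\alpha'$ is arbitrary and $\bar\mu>0$, the inequality follows. By convexity, $\bar\alpha$ minimizes $L(\cdot,a)+a\cdot\nabla\bar v$ over $A$. The backward equation follows from \eqref{eq:backward}, and $\la\bar v_t,\bar\mu_t\ra=-\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:periodic}]
For large $\ell$, Theorem \ref{thm:ergodic}(ii) gives $c_\ell<\cs$. Apply Lemma \ref{lem:foc} to a minimizer in $\bA_\ell$. If its periodic flow were constant, Lemma \ref{lem:average} over many periods would give $c_\ell\ge\cs$.
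\end{proof}

\subsection{A sufficient condition for the turnpike property}
Let $\bar\alpha$ minimize $\bar J$ over $\bA_{\rm stat}$, and put
\[
\cI=\int_D\frac{dx}{\kappa+|N(x)|/M}.
\]

\begin{proposition}\label{prop:criterion}
There is $\eta_0=\eta_0(D,M)>0$ such that the conclusions of Theorem \ref{thm:turnpike} hold whenever $K\cI\le\eta_0$.
\end{proposition}
\begin{proof}
\emph{Step 1: dissipation.} Where $N\ne0$, Lemma \ref{lem:foc} gives $\bar\alpha=-MN/|N|$. Hence, for $a\in A$,
\[
N\cdot(a-\bar\alpha)=\frac{|N|}M(M^2-a\cdot\bar\alpha)\ge\frac{|N|}{2M}|a-\bar\alpha|^2 .
\]
Also $\cB\ge\frac\kappa2|\beta|^2$. Put $\cE_t=\int_D(\cB_t+N\cdot\beta_t)\varrho\,dx$. The Cauchy--Schwarz inequality gives $\bb^2\le C\cI\cE$. By \eqref{eq:response} and Young's convolution inequality,
\[
\int_s^t\delta^2\le C\delta_s^2+C\cI\int_s^t\cE .
\]
Since $\cB$ and $N\cdot\beta$ are nonnegative, Lemma \ref{lem:expand} yields
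\[
\int_s^tR\ge\big(C^{-1}-CK\cI\big)\int_s^t\cE-CK\delta_s^2,\qquad C=C(D,M).
\]
Choose $\eta_0=1/(2C^2)$. From now on, constants may depend on all the data. With $\cF=\cE+\delta^2$, every flow satisfies
\begin{equation}\label{eq:dissipation}
\int_s^t\cF\le C\int_s^tR+C\delta_s^2\qquad(1\le s\le t).
\end{equation}
The function $U$ is bounded on regular laws. So \eqref{eq:identity} gives
\[
\cC_{1,T}\ge\cs T+C^{-1}\int_1^T\cF-C .
\]
Hence $c=\cs$. Applied to the constant flow of another stationary minimizer, the same inequality forces $\cF=0$. This proves uniqueness.

\emph{Step 2: a competitor.} Let $\alpha$ be optimal for $V_T(\nu)$, and let $1\le s\le t\le T$. Let $\alpha'$ equal $\bar\alpha$ on $[s,t)$ and $\alpha$ elsewhere. Primes refer to its flow from $\nu$. Put $z=\delta_s+\delta_t$.

For $r\in[s,t]$, \eqref{eq:response} gives $\delta'_r\le Ce^{-\gamma(r-s)}\delta_s$. Hence $\int_s^t|R'|\le Cz^2$ and $\|\mu'_t-\mu_t\|\le Cz$.

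For $r\in[t,t+1]$, Lemma \ref{lem:mix}(ii) gives $\delta'_r\le\delta_r+Cz$. Hence $|R_r|+|R'_r|\le C(\cF_r+z^2)$.

For $r\ge t+1$, the same lemma gives $|\mu'_r-\mu_r|\le z_r\varrho$ with $z_r=Ce^{-\gamma(r-t)}z$. The two controls agree at these times, and $\cB+N\cdot\beta\le C|\beta|$. Comparing the terms of $R$ and of \eqref{eq:remainder} one by one, we find
\[
|R'_r-R_r|\le Cz_r(\bb_r+\delta_r+z_r)\le Ce^{-\gamma(r-t)}(\cF_r+z^2).
\]
Finally, $\Psi-U$ is Lipschitz on regular laws, and $\|\mu'_T-\mu_T\|\le Ce^{-\gamma(T-t)}$.

By optimality and \eqref{eq:identity},
\[
\int_s^TR+(\Psi-U)(\mu_T)\le\int_s^TR'+(\Psi-U)(\mu'_T).
\]
Together with the preceding bounds and \eqref{eq:dissipation}, this gives
\begin{equation}\label{eq:window}
\int_s^t\cF\le C\Big(\cF_s+\cF_t+\int_t^Te^{-\gamma(r-t)}\cF_r\,dr+e^{-\gamma(T-t)}\Big).
\end{equation}

\emph{Step 3: exponential decay.} Since $\cF$ is bounded, \eqref{eq:window} gives $\int_1^T\cF\le C$. Fix $t$, put $k=\min(t-1,T-t)$, and let $w(y)=\int_{t-y}^{t+y}\cF$ for $0\le y\le k$. By \eqref{eq:window}, for a.e.\ $y$,
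\[
w(y)\le C\Big(w'(y)+\int_y^ke^{-\gamma(r-y)}w'(r)\,dr+e^{-\gamma(k-y)}\Big).
\]
For $0<\omega\le\gamma/2$, let $\Xi=\int_0^ke^{-\omega y}w'(y)\,dy$. Integration by parts and Fubini's theorem give
\[
\Xi=e^{-\omega k}w(k)+\omega\int_0^ke^{-\omega y}w(y)\,dy\le Ce^{-\omega k}+C\omega\,\Xi,
\]
with $C$ independent of $\omega$. For small $\omega$ and $k\ge2$, we conclude that
\begin{equation}\label{eq:local}
\int_{t-2}^{t+2}\cF\le Ce^{-\omega k}.
\end{equation}

\emph{Step 4: the four limits.} The rescaled adjoint state $v_t=m_tu_t$ satisfies
\begin{equation}\label{eq:adjoint}
v_t=Q_{t,t'}v_{t'}+\int_t^{t'}Q_{t,r}\Gamma_r\,dr\quad(t\le t'\le T),\qquad v_T=\Psi'(\mu_T)-\epsilon .
\end{equation}
Since $\la\Gamma_r,\mu_r\ra=0$, we have $\la v_t,\mu_t\ra=-\epsilon$, and Lemma \ref{lem:mix}(iii) gives $\|v_t\|_\infty\le C$ for $t\ge1$. All terms in \eqref{eq:turnpike} are thus bounded, and we may assume that $k$ is large. Call a quantity \emph{small} if it is at most $Ce^{-\omega'k}$ for some $C,\omega'>0$ depending only on the data.

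Since $\beta$ is bounded and $|\{\varrho<\iota\}|\le C\iota$, for every $\iota>0$ we have
\[
\int_{t-2}^{t+2}\!\int_D|\beta|^2\le C\iota+\frac C\iota\int_{t-2}^{t+2}\cE .
\]
By \eqref{eq:local}, $\beta$ is therefore small in $L^q((t-2,t+2)\times D)$ for each finite $q$. Choose $s\in[t-2,t-1]$ with $\delta_s$ small. Then \eqref{eq:response} and H\"older's inequality show that $\delta_r$ is small for $r\in[t,t+1]$. Integrating \eqref{eq:Y} shows that the third term in \eqref{eq:turnpike} is small.

It remains to treat $v_t$. Let $t'=t+\lfloor k/2\rfloor$. The estimates just proved hold on every unit interval in $[t,t']$, and a sum of $O(k)$ small terms is small. In particular, $e^{\bar\lambda(r-t)}m_r/m_t-1$ is small for $r\in[t,t']$. Since $(\cL^{\bar\alpha}+\bar\lambda)\bar v=-\bar\Gamma$, It\^o's formula gives
\[
\bar v=e^{\bar\lambda(t'-t)}P^\alpha_{t,t'}\bar v+\int_t^{t'}e^{\bar\lambda(r-t)}P^\alpha_{t,r}\big(\bar\Gamma-\beta_r\cdot\nabla\bar v\big)dr .
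\]
Replacing $e^{\bar\lambda(r-t)}P^\alpha_{t,r}$ by $Q_{t,r}$ costs a small error. Subtracting from \eqref{eq:adjoint}, we see that, up to a small error in the supremum norm,
\[
v_t-\bar v=Q_{t,t'}(v_{t'}-\bar v)+\int_t^{t'}Q_{t,r}\big(\Gamma_r-\bar\Gamma+\beta_r\cdot\nabla\bar v\big)dr .
\]
The first term is small by Lemma \ref{lem:mix}(iii), because $\la v_{t'}-\bar v,\mu_{t'}\ra=\la\bar v,\bar\mu-\mu_{t'}\ra$. In the second, the function in parentheses is bounded by $C(|\beta_r|+\bb_r+\delta_r)$. On each unit interval $[r_0,r_0+1]$, write $Q_{t,r}=Q_{t,r_0}Q_{r_0,r}$ and apply \eqref{eq:krylov}. This shows that the second term is small too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:turnpike}}
In both cases we verify the condition $K\cI\le\eta_0$.

\emph{Case (a).} The constant $K$ is bounded independently of $\epsilon$ and $\bar\alpha$. So it suffices to show that every sequence $\epsilon_n\to\infty$, with stationary minimizers $\bar\alpha_n$, has a subsequence along which $\cI_n\to0$.

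We have $\phi_n\asymp\varrho$ and $(\cL^{\bar\alpha_n}+\bar\lambda_n)\phi_n=0$, with $\bar\lambda_n$ bounded. Hence $(\phi_n)$ is bounded in $W^{2,d+2}(D)$. Along a subsequence, $\phi_n\to\phi$ in $C^1(\bar D)$ and weakly in $W^{2,d+2}$, $\bar\alpha_n\to\alpha$ weakly-$*$, and $\bar\lambda_n\to\lambda$. Then $\phi\asymp\varrho$ and $(\cL^\alpha+\lambda)\phi=0$. The maximum principle excludes $\lambda=0$.

Almost everywhere on $\{\nabla\phi=0\}$ we have $D^2\phi=0$, and therefore $\lambda\phi=0$. So this set is Lebesgue null. Consequently
\[
|N_n|\ge\epsilon_n|\nabla\phi_n|-C\to\infty\qquad\text{a.e.\ in }D,
\]
and $\cI_n\to0$ by dominated convergence.

\emph{Case (b).} We take $\kappa=1$ and $K_\Phi=0$, so that $\cI\le|D|$. It suffices to show that $K\to0$ along any sequence of data with $\iota:=\osc f+\epsilon\to0$, for fixed $D$ and $M$.

The inequality $\bar J(\bar\alpha)\le\bar J(0)$ gives $\int_D|\bar\alpha|^2\varrho\le C\iota$. Since $|\bar\alpha|\le M$, it follows that $\|\bar\Gamma\|_{L^{d+2}}\to0$. In the integral defining $h$, use \eqref{eq:krylov} on the first unit of time, and \eqref{eq:kernel} with \eqref{eq:decay} afterwards. This gives $\|h\|_\infty\le C\|\bar\Gamma\|_{L^{d+2}}$. The $W^{2,d+2}$ estimate for $(\cL^{\bar\alpha}+\bar\lambda)h=-\bar\Gamma$ then gives $\|\nabla h\|_\infty\to0$.

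By Lemma \ref{lem:foc}, $\bar\alpha$ is the projection of $-\nabla\bar v$ onto $A$. Hence
\[
\|\bar\alpha\|_\infty\le\|\nabla h\|_\infty+C\epsilon\to0,\qquad K\le\|\bar\alpha\|_\infty+\tfrac12\|\bar\alpha\|_\infty^2+\osc f\to0 .
\]
This completes the proof. \qed

\end{document}
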